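# Oracle asymptotics for in-sample density forecasting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a bivariate density that is the product of an onset factor, a delay factor and a seasonal factor, and that is observed on part of its domain only. For each factor we construct an estimator that is equivalent, to first order, to the local polynomial estimator of an oracle who knows the other two. The factor of interest may have any positive Hölder smoothness. The other two need only be measurable and bounded away from zero and infinity. The result holds up to the corners of a run-off triangle, and it gives the minimax rate at every point. For the forecast of the number of outstanding events we obtain the optimal rate $\sqrt{\log n/n}$, an asymptotically normal estimator and the sharp constant.

## 1. Introduction

An insurance claim is incurred at time $X$ and reported after a delay $Y$. It is on record only if $X+Y$ lies in the past, so the data fill a triangle, while the insurer needs the density on the complementary triangle. The same pattern occurs with infections and incubation periods, or with birth cohorts and ages at death. If the density is built from one-dimensional functions that can all be recovered from the observed region, then estimating them gives a forecast. This is known as in-sample density forecasting.

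Mammen, Martínez-Miranda and Nielsen (2015) treated the product $f_1(x)f_2(y)$, a continuous form of the chain ladder model. Lee, Mammen, Nielsen and Park (2015), henceforth LMNP, added a periodic factor in $x+y$ and allowed general supports. They proved that their backfitting estimators are asymptotically normal at rate $n^{-2/5}$. Their theorem requires a twice continuously differentiable joint density. It applies after fixed neighborhoods of the thin corners of the support have been cut off, although these corners hold the latest onsets and the longest delays. The bias of each estimator solves a system of integral equations involving derivatives of all three factors.

Later work introduced operational time (Lee et al., 2017), new algorithms (Lee et al., 2018) and nonperiodic calendar effects (Mammen et al., 2021). For two factors on a triangle, Hiabu et al. (2016) reduced the problem to two univariate ones by reversing time. For multiplicative hazards, Hiabu et al. (2021) obtained the rate $n^{-2/5}$, again with a bias defined by a projection. In additive regression, oracle properties were proved by Horowitz and Mammen (2004), Horowitz, Klemelä and Mammen (2006), and Gregory, Mammen and Wahl (2021). Wahl (2014) allows nuisance components that are much rougher than the target, with risk bounds that involve their approximation errors.

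We strengthen the theorem of LMNP in three directions, using a different estimator.

First, we obtain the oracle bias and the oracle variance for a target of any smoothness $s>0$, with no smoothness at all for the other two factors. For example, the delay density is estimated at its own optimal rate even if the volume of business and the seasonal pattern are nowhere continuous.

Second, no fixed part of the support is removed. The limit theory covers endpoints and jumps of the marginal densities, and the rates are minimax at every point. At a thin corner of the triangle the rate is $n^{-s/(2s+2)}$.

Third, we use the results at the corners to derive the limit distribution of the forecast itself, together with a matching lower bound. This part assumes that all three factors have smoothness above $1/2$.

We borrow the two-step scheme, an undersmoothed pilot followed by univariate smoothing, from the work on additive regression just cited. Our pilot is a Poisson fit on a Lexis diagram, a standard tool in demography (Carstensen, 2007). The observation behind the improvement is that the cells can be aligned with the two nuisance directions. The nuisance factors then integrate out exactly and cause no approximation error.

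Section 2 sets out the model and Section 3 the estimator. Section 4 states the results for the components, and Section 5 those for the forecast. All proofs are in the Appendix.

## 2. The model

Let $S\subset\mathbb R^2$ be a known bounded open set and $1/J$ a known period. For $w=(x,y)$ put
$$\pi_1w=x,\qquad \pi_2w=y,\qquad \pi_3w=x+y \bmod 1/J .$$
Let $S_1=\pi_1(S)$ and $S_2=\pi_2(S)$, and let $S_3$ be the circle $\mathbb R/J^{-1}\mathbb Z$. We observe independent points $W_1,\dots,W_n$ in $S$ with law $P$ and density
$$f(w)=\theta\prod_{k=1}^3f_k(\pi_kw),\qquad \int_{S_k}f_k=1,\qquad M^{-1}\le f_k\le M. \tag{2.1}$$
The $f_k$ are measurable and $\theta$ is the normalizing constant. This is the model of LMNP with the seasonal factor rescaled. We take $M$ so large that constant components satisfy the bounds strictly.

The set $\{\pi_k=u\}$ is called the fibre of type $k$ over $u$. Write $\ell_k(u;B)$ for the length of its intersection with a set $B$:
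$$\ell_1(x;B)=\operatorname{mes}\{y:(x,y)\in B\},\qquad \ell_3(z;B)=\sum_{i\in\mathbb Z}\operatorname{mes}\{x:(x,z+i/J-x)\in B\},$$
and symmetrically for $\ell_2$. Put $\ell_k(u)=\ell_k(u;S)$ and $S^\epsilon=\{w:\operatorname{dist}(w,S^c)>\epsilon\}$. We assume the following.

**(A1)** $S_1$ and $S_2$ are intervals, and $\pi_3(S)=S_3$.

**(A2)** For $k=1,2$ and $S_k=(a_k,a_k')$, we have $\ell_k(u)\asymp(u-a_k)^{\gamma_k}(a_k'-u)^{\gamma_k'}$ with $\gamma_k,\gamma_k'\in[0,1]$. Moreover, $\max\{\ell_1(x),\ell_2(y)\}\ge c_0>0$ on $S$.

**(A3)** There are nonempty finite sets $D_k\subset\bar S_k$, containing the endpoints for $k=1,2$, and a nondecreasing function $\kappa$ with $\kappa(0+)=0$, such that
$$\ell_k(u;S\setminus S^\epsilon)\le\kappa\big(\epsilon/d_k(u)\big)\,\ell_k(u),\qquad u\in S_k\setminus D_k,\ \epsilon>0,$$
where $d_k(u)=\operatorname{dist}(u,D_k)$.

By (A1), $\ell_3$ is positive and lower semicontinuous on a circle, so we may assume $\ell_3\ge c_0$. Together with (A2), this gives $\ell_k\ge c\,d_k$ for all $k$ and some $c>0$.

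On the trimmed sets of LMNP all fibre lengths are bounded below, and (A2) is automatic. Condition (A3) replaces their boundary conditions (A6) and (A7). It asks for no rate, whereas their (A7) requires a Hölder exponent above $1/2$.

For a polygon satisfying (A1), the $\ell_k$ are piecewise linear, which gives the first half of (A2). Condition (A3) holds with $D_k$ the projected vertices, because $\ell_k(u;S\setminus S^\epsilon)\le C\epsilon$ when $d_k(u)>2\epsilon$. In particular, all three assumptions hold for the full triangle $\{x,y>0,\ x+y<1\}$ with $J>1$.

For a triple of functions $g=(g_1,g_2,g_3)$ we write $g_+=\sum_kg_k\circ\pi_k$.

**Theorem 1.** *Assume (A1). If the $g_k$ are locally integrable on $S_k$ and $g_+=0$ a.e. on $S$, then each $g_k$ is a.e. constant. In particular, the components in (2.1) are identified.*

Thus, for open supports, conditions (A5) and (A6) can be dropped from the identification theorem of LMNP.

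For $s>0$, let $\mathcal F_j(s)$ be the class of densities (2.1) for which $f_j$ has $m=\lceil s\rceil-1$ derivatives on $\bar S_j$ and
$$|f_j^{(m)}(u)-f_j^{(m)}(v)|\le L|u-v|^{s-m}.$$
Nothing beyond (2.1) is required of the other two components.

## 3. Methodology

Fix the index $j$ of the target. Let $\mu$ be the measure on $S$ with density $f/(f_j\circ\pi_j)$. Let $e_j$ be the density of its image under $\pi_j$, extended by zero. We call $e_j$ the exposure. The variable $\pi_jW_i$ has density $f_je_j$, and $e_j\asymp\ell_j$.

Let $K$ be a Lipschitz probability density supported on $[-1,1]$ with $K(0)>0$. For a degree $p\ge0$ and a bandwidth $h$, put $\mathbf a(t)=(1,t,\dots,t^p)^\top$ and $\mathbf e=\mathbf a(0)$, and define
$$\mathbf k_u(v)=(K\mathbf a)\Big(\frac{v-u}h\Big),\qquad \mathbf K_u(v)=(K\mathbf a\mathbf a^\top)\Big(\frac{v-u}h\Big).$$
On $S_3$, the difference $v-u$ is the representative nearest to zero. Let $P_n$ be the empirical measure. An oracle who knows $\theta$ and the other two components can compute
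$$\tilde f_j(u)=\mathbf e^\top\mathbf A^{-1}P_n(\mathbf k_u\circ\pi_j),\qquad \mathbf A=\int\mathbf K_u(v)e_j(v)\,dv. \tag{3.1}$$
This is a local polynomial fit of occurrences to exposure, as in Nielsen and Tanggaard (2001). Such fits need smoothness of the ratio only. Holzmann and Meister (2026) use this feature in the two-sample problem. Here the exposure has to be recovered from the same sample as the occurrences.

**The cells.** Put
$$b=J^{-1}\big\lceil\sqrt{n/h}\,/\log^3n\big\rceil^{-1}. \tag{3.2}$$
Call $x$, $y$ and $x+y$ the coordinates of types 1, 2 and 3. Cut the plane along the lines on which a coordinate of type $k\ne j$ lies in $b\mathbb Z$. The resulting cells are parallelograms of area $b^2$ and diameter less than $3b$.

A cell $Q$ with center $w_Q$ has three labels $v_k(Q)=\pi_kw_Q$. The labels of each type form a grid of spacing $b$, and $|\pi_kw-v_k(Q)|\le b$ on $Q$. For every cell $Q\subset S$ we have the exact factorization
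$$\mu(Q)=\theta\prod_{k\ne j}\int_{v_k(Q)-b/2}^{v_k(Q)+b/2}f_k(v)\,dv. \tag{3.3}$$

**Step 1.** Call a label $v\in S_k$ *good* if $d_k(v)\ge b\log n$ and $\ell_k(v)\ge1/\log n$. Let $\mathcal Q$ be the family of cells in $S$ with three good labels. Find positive functions $\hat g_1,\hat g_2,\hat g_3$ on the good labels such that, for each $k$ and each good $v$,
$$\sum_{Q\in\mathcal Q:\,v_k(Q)=v}\ \prod_{l=1}^3\hat g_l(v_l(Q))=\sum_{Q\in\mathcal Q:\,v_k(Q)=v}P_n(Q). \tag{3.4}$$
These are Poisson likelihood equations, a discrete counterpart of the backfitting equations of LMNP. When a positive solution exists, iterative proportional fitting converges to the fitted table (Csiszár, 1975).

**Step 2.** Let $\mathcal U$ be the set of labels $v\in S_j$ with $d_j(v)\ge b\log^2n$. For $v\in\mathcal U$, let $G(v)$ be the union of the cells in $S$ that have $v_j(Q)=v$ and whose other two labels are good. The label $v$ itself need not be good, and this lets the estimator reach the corners. Put
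$$\hat E_0(v)=\sum_{Q\subset G(v)}\prod_{k\ne j}\hat g_k(v_k(Q)),\qquad \hat c=b\sum_{v\in\mathcal U}\frac{P_n(G(v))}{\hat E_0(v)},\qquad \hat E=\hat c\,\hat E_0 .$$
The factor $\hat c$ imposes the constraint $\int f_j=1$ and makes $\hat E$ invariant under rescaling of the $\hat g_k$. Our estimator is
$$\hat f_j(u)=\mathbf e^\top\hat{\mathbf A}^{-1}\sum_{v\in\mathcal U}\mathbf k_u(v)P_n(G(v)),\qquad \hat{\mathbf A}=\sum_{v\in\mathcal U}\mathbf K_u(v)\hat E(v). \tag{3.5}$$
We set it to zero if these formulas do not define it uniquely. It has the same tuning parameters as the oracle estimator. The logarithmic factors are chosen for convenience in the proofs, and we make no claim about finite-sample performance.

## 4. Theoretical properties

Let
$$\lambda(u,h)=\int_{S_j\cap[u-h,u+h]}\ell_j(v)\,dv$$
be the area of the part of $S$ used by the oracle at $u$. Then $\lambda\asymp h$ where $\ell_j$ is bounded below, and $\lambda\asymp h^2$ at a thin corner of the triangle. Put
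$$r_n(u,h,t)=h^s+\sqrt{\frac{t}{n\lambda(u,h)}} .$$

**Theorem 2.** *Assume (A1)–(A3). Fix $j$, $0<s\le p+1$, $0<\eta<1/2$ and $\nu\ge1$. There are a constant $C$ and a sequence $\epsilon_n\to0$ such that the following holds for large $n$, for all $f\in\mathcal F_j(s)$ and all $h\in[n^{\eta-1},n^{-\eta}]$. Let $I_n=\{u\in\bar S_j:n\lambda(u,h)\ge n^\eta\}$.*

*(i) For $u\in I_n$ and $1\le t\le\nu\log n$,*
$$\Pr\big\{|\hat f_j(u)-\tilde f_j(u)|>\epsilon_nr_n(u,h,t)\big\}\le Ce^{-t}.$$

*(ii) With probability at least $1-Cn^{-\nu}$,*
$$|\hat f_j(u)-\tilde f_j(u)|\le\epsilon_nr_n(u,h,\log n)\quad\text{for all }u\in I_n.$$

*Both statements also hold for $\tilde f_j-f_j$, with $C$ in place of $\epsilon_n$.*

With suitable bandwidths, part (ii) gives the uniform rate $(\log n/n)^{s/(2s+1)}$ where $\ell_j$ is bounded below, and $(\log n/n)^{s/(2s+2)}$ on all of $\bar S_j$.

For the limit distribution, fix $u\in\bar S_j$. Let $\gamma$ be the exponent from (A2) if $u$ is an endpoint, and let $\gamma=0$ otherwise. Suppose that
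$$h^{-\gamma}e_j(u+ht)\to\varrho(t)\quad\text{for a.e. }t\text{ as }h\downarrow0, \tag{4.1}$$
and put $K_\varrho(t)=\mathbf e^\top\big(\int K\mathbf a\mathbf a^\top\varrho\big)^{-1}\mathbf a(t)K(t)$.

**Theorem 3.** *Assume (2.1), (A1)–(A3) and (4.1). Let $f_j$ be $p+1$ times continuously differentiable on $\bar S_j$, and let $h=cn^{-1/(2p+3+\gamma)}$ with $c>0$. Then*
$$\frac{\hat f_j(u)-f_j(u)}{h^{p+1}}\ \xrightarrow{d}\ N\left(\frac{f_j^{(p+1)}(u)}{(p+1)!}\int t^{p+1}K_\varrho\varrho,\ \ \frac{f_j(u)}{c^{2p+3+\gamma}}\int K_\varrho^2\varrho\right).$$
*At every $u\in S_j\setminus D_j$, condition (4.1) holds automatically with $\varrho\equiv e_j(u)$. If several components are this smooth, their estimators at such points are asymptotically independent.*

**Remark 1.** For $p=1$, a symmetric kernel and $u\in S_j\setminus D_j$, the theorem reads
$$n^{2/5}\{\hat f_j(u)-f_j(u)\}\xrightarrow{d}N\left(\frac{c^2}2f_j''(u)\int t^2K,\ \frac{f_j(u)}{c\,e_j(u)}\int K^2\right).$$
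For $j=1,2$ the variance has the form found by LMNP. The bias no longer involves the other components. At the corner $x=1$ of the triangle, (4.1) holds for $j=1$ with $\gamma=1$ and $\varrho(t)=\theta f_2(0+)f_3(1-)\max(-t,0)$, whenever these one-sided limits exist. The local linear rate there is $n^{-1/3}$.

These rates cannot be improved. Let $h_n(u)$ be the solution of $nh^{2s}\lambda(u,h)=1$. By (A2),
$$cn^{-1/(2s+1)}\le h_n(u)\le C\min\big\{n^{-1/(2s+2)},\ (n\ell_j(u))^{-1/(2s+1)}\big\}. \tag{4.2}$$
Let $f_j^*(u)$ be the estimator (3.5) with bandwidth $h_n(u)$, clipped to $[M^{-1},M]$.

**Theorem 4.** *Assume (A1)–(A3), and let $0<s\le p+1$ and $r\ge1$. There are $c,C>0$ such that, for large $n$ and all $u\in\bar S_j$,*
$$c\,h_n(u)^{rs}\le\inf_{T_n}\sup_{f\in\mathcal F_j(s)}\mathbb E|T_n-f_j(u)|^r\le\sup_{f\in\mathcal F_j(s)}\mathbb E|f_j^*(u)-f_j(u)|^r\le C\,h_n(u)^{rs},$$
*where the infimum is over all estimators. Moreover,*
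$$\sup_{f\in\mathcal F_j(s)}\mathbb E\int_{S_j}(f_j^*-f_j)^2\le Cn^{-2s/(2s+1)}.$$

So the integrated error over the whole interval has the usual one-dimensional order, in spite of the corners.

## 5. Forecasting from a run-off triangle

Let $S$ be the full triangle and $J>1$. Formula (2.1) extends $f$ to $[0,1]^2$. For a horizon $0<t_0\le1$, put
$$F=\{(x,y)\in[0,1]^2:1\le x+y\le1+t_0\},\qquad R(f)=\int_Ff .$$
This is the expected number of events within the horizon per observed event. The choice $t_0=1$ gives all outstanding events.

For constant $f_3$ and $t_0=1$, estimating $R$ amounts to estimating the truncation probability in the random truncation model. The root-$n$ theory for that model (Woodroofe, 1985; He and Yang, 1998) rests on integrability conditions that here amount to $\int du/\ell_k(u)<\infty$ for $k=1,2$. They fail for every density (2.1) on the triangle. Khan and Tamer (2010) discuss how such divergences slow down inverse-weighted estimators. We determine the exact effect in the present model.

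Let $\mathcal F=\bigcap_k\mathcal F_k(s_k)$ with all $s_k>1/2$. We use the familiar one-step correction with sample splitting. From the first $n_0=\lfloor n/\log n\rfloor$ observations, compute the three estimators $f_k^*$. Let $\check f=\check\theta\prod_kf_k^*\circ\pi_k$, normalized to integrate to one on $S$. Let $m_k$ be the density of the image of $\check f1_F\,dw$ under $\pi_k$. With $\tau_k=n^{-1/(2s_k+2)}/\log n$, put $\omega_3=m_3/\ell_3$ and
$$\omega_k(u)=\frac{m_k(u)}{1-u}1(u\le1-\tau_k)+2\int_{1-\tau_k}^1m_k,\qquad k=1,2. \tag{5.1}$$
Let $\phi_k\in L^2(\ell_k)$ solve the linear backfitting equations which require that, for each $k$, the mean of $\phi_+$ over the fibre $S\cap\{\pi_k=u\}$ is $\omega_k(u)$. The Appendix shows that $\phi_+$ exists and is unique. The forecast is
$$\hat R=\frac1{n-n_0}\sum_{i>n_0}\frac{\phi_+(W_i)}{\check f(W_i)}.$$
With $\Gamma_1=\int_0^{t_0}f(1,y)\,dy$ and $\Gamma_2=\int_0^{t_0}f(x,1)\,dx$, define
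$$V(f)=\frac{\Gamma_1^2}{(2s_1+2)f(1,0)}+\frac{\Gamma_2^2}{(2s_2+2)f(0,1)} .$$

**Theorem 5.** *(i) Along every sequence of densities $f\in\mathcal F$,*
$$\sqrt{\frac n{V(f)\log n}}\,\{\hat R-R(f)\}\xrightarrow{d}N(0,1).$$

*(ii) Let $f$ belong to the class $\mathcal F$ defined with some $L'<L$ and $M'<M$. Let $\mathcal B\subset\mathcal F$ be any neighborhood of $f$ in the Hölder norms of the components. Then, for all estimators $T_n$ and all $z>0$,*
$$\liminf_{n\to\infty}\sup_{g\in\mathcal B}\Pr\nolimits_g\left\{|T_n-R(g)|>z\sqrt{V(f)\log n/n}\right\}\ge\Pr\{|N(0,1)|>z\}.$$

**Remark 2.** To first order, the estimation error comes entirely from the two thin corners. Smoothness leaves the rate unchanged but lowers the variance, through the factors $1/(2s_k+2)$. The lower bound perturbs only $f_1$ and $f_2$, so knowing the seasonal factor would not help.

## Appendix

Constants $c,C$ may change from line to line. All order symbols are uniform over the densities, bandwidths and points under consideration. We use Bernstein's inequality in the following form: with probability at least $1-2e^{-t}$,
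$$|(P_n-P)\psi|\le C\big(\sqrt{tP\psi^2/n}+t\|\psi\|_\infty/n\big).$$

### A.1. Proof of Theorem 1

Apply $\partial_x\partial_y$ to $g_+=0$ in the sense of distributions on $S$. By (A1), $g_3''=0$ near every point of the circle. So $g_3$ is a.e. equal to a periodic affine function, that is, to a constant. Applying $\partial_x$ and $\partial_y$ separately now gives $g_1'=0$ on $S_1$ and $g_2'=0$ on $S_2$. Both sets are intervals, so $g_1$ and $g_2$ are a.e. constant.

Identification follows by taking logarithms of the ratio of two representations and using $\int f_k=1$. ∎

### A.2. Proof of Theorem 2

The proof uses Lemmas 1 and 3, which are proved at the end of this subsection. Write $\lambda=\lambda(u,h)$ and $\sigma=\min(s,1)$, and put
$$\zeta=b^\sigma+b\log^2n+\frac{\log^2n}{nb}+\frac{\log n}{\sqrt n}.$$
By (3.2), $b\asymp h(nh)^{-1/2}\log^3n$. Hence $b\log^2n=o(h)$, and the last three terms of $\zeta$ are $o((nh)^{-1/2})$. The first term is $o(h^s)$ if $s\le1$, and it is at most the second term otherwise. Since $\lambda\le Ch$,
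$$\zeta=o\big(h^s+(n\lambda)^{-1/2}\big). \tag{A.1}$$

By (A2), $\ell_j\le C\lambda/h$ on $[u-2h,u+2h]$. There is also an interval of length $ch$ on which both $K((v-u)/h)\ge c$ and $\ell_j(v)\ge c\lambda/h$. Equivalence of norms on the polynomials of degree at most $p$ then gives
$$\|\mathbf A^{-1}\|\le C/\lambda. \tag{A.2}$$

Let $U=\pi_jw$, and let $\bar U$ be the label of type $j$ of the cell containing $w$. Put $G=\bigcup_{v\in\mathcal U}G(v)$, $E(v)=\mu(G(v))$ and $\Delta=\hat E/E-1$. The functions $\mathbf k_u$ and $\mathbf K_u$ are bounded and have Lipschitz constant $C/h$, and $|U-\bar U|\le b$. Lemma 1(ii) therefore gives
$$\int_S\|1_G\mathbf k_u(\bar U)-\mathbf k_u(U)\|\,dw+\int_S\|1_G\mathbf K_u(\bar U)-\mathbf K_u(U)\|\,dw=o(\lambda). \tag{A.3}$$

We work on the event of Lemma 3, where $\max|\Delta|=o(1)$. Since $\hat{\mathbf A}=\int_G\mathbf K_u(\bar U)\{1+\Delta(\bar U)\}\,d\mu$, we get $\|\hat{\mathbf A}-\mathbf A\|=o(\lambda)$. By (A.2), $\|\hat{\mathbf A}^{-1}-\mathbf A^{-1}\|=o(1/\lambda)$.

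Let $f^u$ be the Taylor polynomial of $f_j$ at $u$ of degree $\lceil s\rceil-1\le p$. Then $|f_j-f^u|\le Ch^s$ within distance $2h$ of $u$. The coefficients of $f^u$ are bounded, because $L$ and $M$ bound the intermediate derivatives. Local polynomial fits reproduce $f^u$, so
$$\tilde f_j(u)-f_j(u)=\mathbf e^\top\mathbf A^{-1}(\mathbf B+\mathbf Z),\qquad \hat f_j(u)-f_j(u)=\mathbf e^\top\hat{\mathbf A}^{-1}(\bar{\mathbf B}+\bar{\mathbf Z}-\mathbf R), \tag{A.4}$$
where
$$\begin{aligned}
\mathbf B&=\int_S\mathbf k_u(U)\{f_j(U)-f^u(U)\}\,d\mu, &\mathbf Z&=(P_n-P)\,\mathbf k_u(U),\\
\bar{\mathbf B}&=\int_G\mathbf k_u(\bar U)\{f_j(U)-f^u(\bar U)\}\,d\mu, &\bar{\mathbf Z}&=(P_n-P)\,1_G\mathbf k_u(\bar U),\\
\mathbf R&=\sum_{v\in\mathcal U}\mathbf k_u(v)f^u(v)E(v)\Delta(v).
\end{aligned}$$

We have $\|\mathbf B\|\le C\lambda h^s$. By (A.3) and $|f^u(U)-f^u(\bar U)|\le Cb$,
$$\|\bar{\mathbf B}-\mathbf B\|\le o(\lambda h^s)+C\lambda b.$$
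The sum $\mathbf R$ has $O(h/b)$ nonzero terms, and $E(v)\asymp b\ell_j(v)$ by Lemma 1(i). Lemma 3 thus yields
$$\|\mathbf R\|\le C\lambda\zeta+C\sqrt h\,\log n\,\sqrt{\lambda/n}.$$
Finally, Bernstein's inequality and (A.3) show that, with probability at least $1-Ce^{-t}$,
$$\|\mathbf Z\|\le C\sqrt{t\lambda/n},\qquad \|\bar{\mathbf Z}-\mathbf Z\|\le o(1)\sqrt{t\lambda/n}. \tag{A.5}$$
Here we used $t/(n\lambda)\le\nu n^{-\eta}\log n\to0$. Inserting these bounds into (A.4) and using (A.1) proves (i), together with its counterpart for $\tilde f_j-f_j$.

For (ii), note that the event of Lemma 3 does not depend on $u$. Apply (A.5) with $t=(\nu+3)\log n$ on an $n^{-3}$-net of $I_n$ with $O(n^3)$ points. Moving $u$ by $n^{-3}$ changes $\mathbf Z$ and $\bar{\mathbf Z}$ by $O(n^{-2})$ and changes $\lambda$ by a bounded factor. So (A.5) holds on all of $I_n$ with probability at least $1-Cn^{-\nu}$. ∎

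**Lemma 1.** *(i) Each good label $v$ of type $k$ belongs to $(1+o(1))\ell_k(v)/b$ cells of $\mathcal Q$. For $v\in\mathcal U$, the set $G(v)$ consists of $(1+o(1))\ell_j(v)/b$ cells.*

*(ii) The set $\{w\in S\setminus G:|\pi_jw-u|\le2h\}$ has area $o(\lambda)$.*

*Proof.* Let $G_k$ be the union of the cells in $S$ whose two labels of types other than $k$ are good. We claim that
$$\ell_k(v;S\setminus G_k)\le o(1)\ell_k(v)+Cb\log n\quad\text{for all }v\in S_k\text{ with }d_k(v)\ge b\log n. \tag{A.6}$$
Let $w\in S\setminus G_k$ satisfy $\pi_kw=v$, and let $Q$ be its cell. There are three cases.

- The cell $Q$ is not contained in $S$. Then $w\notin S^{3b}$. By (A3), such points occupy a length of at most $\kappa(3/\log n)\ell_k(v)$.
- Some label of type $l\ne k$ is within $b\log n$ of $D_l$. Such points occupy a length $O(b\log n)$.
- We have $Q\subset S$ and $\ell_l(v_l(Q))<1/\log n$ for some $l\ne k$. Then $\pi_lw$ is within $C/\log n$ of $D_l$, so such points occupy a length $O(1/\log n)$. Condition (A2) at $w_Q$ and $\ell_3\ge c_0$ give $\ell_k(v_k(Q))\ge c_0$. As $|v-v_k(Q)|\le d_k(v)/2$, it follows that $\ell_k(v)\ge c$. The length is therefore $o(\ell_k(v))$.

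This proves (A.6). Its right side is $o(\ell_k(v))$ if $v$ is a good label or if $d_k(v)\ge b\log^2n$. The fibre over a label crosses each cell with that label in a segment of length $b$, and it meets the other cells in a null set. This gives (i).

For (ii), a fibre with $d_j(v)\ge2b\log^2n$ meets $G$ and $G_j$ in the same set, so it loses only a fraction $o(1)$ of its length. The remaining $v$ form a set of measure $O(b\log^2n)=o(h)$, and $\ell_j\le C\lambda/h$ in the window. ∎

We now set up the linearization of (3.4). For $Q\in\mathcal Q$ and good labels $v$, put
$$q_Q=f_j(v_j(Q))\,\mu(Q),\qquad q_k(v)=\sum_{Q\in\mathcal Q:\,v_k(Q)=v}q_Q .$$
By (2.1), Lemma 1 and the Hölder continuity of $f_j$,
$$q_Q\asymp b^2,\qquad q_k(v)\asymp b\ell_k(v),\qquad P(Q)=q_Q\{1+O(b^\sigma)\}. \tag{A.7}$$
Since $S$ is bounded, two labels of different types share at most $C$ cells in $S$.

Let $\mathcal V$ be the space of triples $\delta$ of functions on the good labels, with inner product $\langle\delta,\delta'\rangle=\sum_{k,v}q_k(v)\delta_k(v)\delta_k'(v)$. Write $\delta_+(Q)=\sum_k\delta_k(v_k(Q))$. For a function $\psi$ on $\mathcal Q$, define
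$$(T\psi)_k(v)=q_k(v)^{-1}\sum_{Q\in\mathcal Q:\,v_k(Q)=v}q_Q\psi(Q),\qquad H\delta=T\delta_+ .$$
Then $\langle\delta,T\psi\rangle=\sum_Qq_Q\delta_+(Q)\psi(Q)$, so $H$ is self-adjoint. Both $T$ and $H$ map into the subspace $\mathcal V_0$ on which the three sums $\sum_vq_k(v)\delta_k(v)$ agree. The orthogonal complement of $\mathcal V_0$ consists of the constant triples with sum zero.

The next lemma is a discrete and uniform version of the compactness argument used for backfitting by Breiman and Friedman (1985) and Mammen, Linton and Nielsen (1999).

**Lemma 2.** *For large $n$, $\|\delta\|_\infty\le C\|H\delta\|_\infty$ for all $\delta\in\mathcal V_0$. In particular, $H$ is invertible on $\mathcal V_0$.*

*Proof.* Otherwise there is a sequence $n\to\infty$, with admissible $f$ and $h$, and with $\delta\in\mathcal V_0$ such that $\|\delta\|_\infty=1$ and $\|H\delta\|_\infty\to0$. Then
$$b^2\sum_{Q\in\mathcal Q}\delta_+(Q)^2\le C\langle\delta,H\delta\rangle\to0.$$
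Extend $\delta_k$ to a step function that is constant on the interval of length $b$ centered at each good label and is zero elsewhere. Along a subsequence, $\delta_k$ converges weak-$*$ in $L^\infty(S_k)$ to some $\delta_k^\infty$.

Let $\varphi\ge0$ be continuous with compact support in $S$. The cells that meet its support and are not in $\mathcal Q$ have total area $o(1)$. In any two of the coordinates $x$, $y$, $x+y$, the cell centers form a translate of $b\mathbb Z^2$, and the change of variables has unit Jacobian. By uniform continuity of $\varphi$, for all $k$ and $l$,
$$b^2\sum_{Q\in\mathcal Q}\varphi(w_Q)\,\delta_k(v_k(Q))\,\delta_l(v_l(Q))=\int\varphi\,(\delta_k\circ\pi_k)(\delta_l\circ\pi_l)+o(1).$$
Summing over $k,l$ gives $\int\varphi\,\delta_+^2\to0$. Hence $\delta_+^\infty=0$ a.e. on $S$. By Theorem 1, the $\delta_k^\infty$ are constants $c_k$ with sum zero.

Put $\delta_k'=\delta_k-c_k$, so that $\delta_+'=\delta_+$. For $k\ne l$,
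$$\int\varphi\,(\delta_k'\circ\pi_k)(\delta_l'\circ\pi_l)\to0.$$
To see this, approximate $\varphi$ in $L^1$ by finite sums of products of functions of these two coordinates, and use the weak-$*$ convergence of $\delta_k'$ to zero. Expanding $\int\varphi\,(\delta_+')^2\to0$ now gives $\int\varphi\,(\delta_k'\circ\pi_k)^2\to0$ for each $k$. Since $\varphi$ is arbitrary, $\delta_k'$ is bounded and $\ell_k>0$, we obtain $\int_{S_k}|\delta_k'|\to0$.

Next, $H\delta'=H\delta$. By (A.7), every good label satisfies
$$|\delta_k'(v)|\le\|H\delta\|_\infty+\frac C{\ell_k(v)}\sum_{l\ne k}\int_{S_l}|\delta_l'| .$$
So $\delta'\to0$ uniformly over the labels with fibre length at least $c_0$. If $\ell_k(v)<c_0$, then by (A2) both other labels of each cell of $\mathcal Q$ with label $v$ have fibre length at least $c_0$. The difference $(H\delta')_k(v)-\delta_k'(v)$ is a sum of two averages of $\delta'$ over such labels. Thus $\|\delta'\|_\infty\to0$.

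Finally, $\delta\in\mathcal V_0$ forces $c_1=c_2=c_3$, so all three constants vanish. This contradicts $\|\delta\|_\infty=1$. ∎

**Lemma 3.** *With probability at least $1-Cn^{-\nu}$, equations (3.4) have a positive solution, unique up to three constant factors with product one, and*
$$|\Delta(v)|\le C\Big(\zeta+\frac{\log n}{\sqrt{n\ell_j(v)}}\Big)\qquad\text{for all }v\in\mathcal U .$$
*The bound is $o(1)$, since $\ell_j\ge cb$ on $\mathcal U$.*

*Proof.* We apply Bernstein's inequality to $O(1/b)=O(n)$ nonrandom functions, always with $t=(\nu+1)\log n$, and work on the event where all these bounds hold.

*The pilot.* By (3.3), $q_Q=\prod_kg_k(v_k(Q))$ with $g_j=f_j$ and $\prod_{k\ne j}g_k(v_k(Q))=\mu(Q)$. Write $\hat g_k=g_ke^{\delta_k}$, and let $\xi$ be the image under $T$ of the function $Q\mapsto(P_n-P)(Q)/q_Q$. By (A.7), equations (3.4) become
$$H\delta=\xi+\beta-T(e^{\delta_+}-1-\delta_+), \tag{A.8}$$
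where $\beta\in\mathcal V_0$ is nonrandom and $\|\beta\|_\infty\le Cb^\sigma$. Since $q_k(v)\ge cb/\log n$, Bernstein's inequality gives $\|\xi\|_\infty\le C\log n/\sqrt{nb}$.

Apply $H^{-1}$ to the right side of (A.8). By Lemma 2, the resulting continuous map sends the sup-norm ball of radius $C'(b^\sigma+\log n/\sqrt{nb})$ in $\mathcal V_0$ into itself, for large $C'$ and $n$. Brouwer's theorem gives a solution, and it satisfies
$$\|\delta\|_\infty^2+\|\delta-H^{-1}\xi\|_\infty\le C\zeta. \tag{A.9}$$
For any other solution $\delta'$, subtract the two equations and take the inner product with $\delta-\delta'$. This gives $\sum_Qq_Q(e^{\delta_+}-e^{\delta_+'})(\delta_+-\delta_+')=0$. Hence $\delta_+=\delta_+'$, and Lemma 2 gives the asserted uniqueness.

*The exposure.* Fix $v\in\mathcal U$ and define the linear functional
$$\Lambda(\delta)=\sum_{Q\subset G(v)}\frac{\mu(Q)}{E(v)}\sum_{k\ne j}\delta_k(v_k(Q)).$$
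It satisfies $|\Lambda(\delta)|\le2\|\delta\|_\infty$. Expanding the exponential and using (A.9),
$$\Delta_0(v):=\hat E_0(v)/E(v)-1=\Lambda(H^{-1}\xi)+O(\zeta).$$

The coefficient of each $\delta_k(v')$ in $\Lambda$ is at most $Cb/\ell_j(v)$. Dividing by $q_k(v')$ shows that $\Lambda=\langle\rho,\cdot\rangle$ with $\|\rho\|_\infty\le C\log n/\ell_j(v)$. The orthogonal projection $\rho_0$ of $\rho$ onto $\mathcal V_0$ obeys the same bound, as it differs from $\rho$ by combinations of the means of the $\rho_k$. Put $\psi=H^{-1}\rho_0$. By self-adjointness and Lemma 2,
$$\Lambda(H^{-1}\xi)=\langle\psi,\xi\rangle=\sum_{Q\in\mathcal Q}\psi_+(Q)(P_n-P)(Q),\qquad \|\psi\|_\infty\le\frac{C\log n}{\ell_j(v)} .$$
The second moment is of the same order as the sup-norm:
$$\sum_{Q\in\mathcal Q}P(Q)\psi_+(Q)^2\le C\langle\psi,H\psi\rangle=C\Lambda(\psi)\le\frac{C\log n}{\ell_j(v)} .$$
Bernstein's inequality now yields
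$$|\Delta_0(v)|\le C\big(\zeta+\log n/\sqrt{n\ell_j(v)}\big). \tag{A.10}$$

*The normalization.* It remains to show that $\hat c=1+O(\zeta)$. Put $\chi=b1_G/E(\bar U)$, so that $\hat c=P_n[\chi/\{1+\Delta_0(\bar U)\}]$. We have $0\le\chi\le C/b$. Since $\ell_j\ge cd_j$,
$$P\chi=b\sum_{v\in\mathcal U}f_j(v)+O(b^\sigma)=1+O(\zeta),\qquad P\chi^2\le Cb\sum_{v\in\mathcal U}\ell_j(v)^{-1}\le C\log n .$$
Hence $P_n\chi=1+O(\zeta)$.

The function $\chi'=\chi\,\ell_j(\bar U)^{-1/2}$ satisfies $0\le\chi'\le Cb^{-3/2}$ and $P\chi'\le Cb\sum_v\ell_j(v)^{-1/2}\le C$. Hence $P_n\chi'\le C+C\log n/(nb^{3/2})$. By (A.10),
$$|\hat c-1|\le C\zeta+C\frac{\log n}{\sqrt n}P_n\chi'\le C\zeta+\frac{C\log^2n}{(nb)^{3/2}}\le C\zeta .\qquad∎$$

### A.3. Proof of Theorem 3

Here $\lambda\asymp h^{1+\gamma}$ and $(n\lambda)^{-1/2}\asymp h^{p+1}$. Theorem 2 with $s=p+1$ gives $\hat f_j(u)-\tilde f_j(u)=o_p(h^{p+1})$, so it suffices to treat the oracle expansion in (A.4). By (4.1) and dominated convergence,
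$$h^{-1-\gamma}\mathbf A\to\int K\mathbf a\mathbf a^\top\varrho,\qquad h^{-p-2-\gamma}\mathbf B\to\frac{f_j^{(p+1)}(u)}{(p+1)!}\int t^{p+1}K\mathbf a\varrho,$$
$$nh^{-1-\gamma}\operatorname{cov}(\mathbf Z)\to f_j(u)\int K^2\mathbf a\mathbf a^\top\varrho .$$
The first limit is nonsingular by (A.2). The summands of $\mathbf Z$ are bounded and $nh^{1+\gamma}\to\infty$, so Lindeberg's theorem gives the stated limit.

Now let $u\in S_j\setminus D_j$ and $v\to u$. A point of $S^\epsilon$ stays in $S$ when moved by at most $\epsilon$. By (A3), the fibres of $S$ over $u$ and $v$ therefore differ, after translation, by a set of vanishing length. The nuisance components are bounded, and translation is continuous in $L^1$. Hence $e_j(v)\to e_j(u)$, which is (4.1).

Two strips of different types and width $O(h)$ meet within $S$ in an area $O(h^2)$. The correlation of the corresponding oracle estimators is thus $O(h)$. The multivariate Lindeberg theorem gives asymptotic independence. ∎

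### A.4. Proof of Theorem 4

Write $h=h_n(u)$. By (4.2) and $n\lambda=h^{-2s}$, Theorem 2 applies at all $u$ with one small $\eta$ and with $\nu=r$. Clipping does not increase the error, so
$$\Pr\{|f_j^*(u)-f_j(u)|>Ch^s\sqrt t\}\le Ce^{-t},\qquad1\le t\le r\log n .$$
The error never exceeds $M$, and $n^{-r}\le Ch^{rs}$. Integrating the tail gives the pointwise upper bound. The integrated bound follows from (4.2) and $\int\ell_j^{-2s/(2s+1)}<\infty$.

For the lower bound, let $f^0$ have constant components. Take a smooth $\varphi$ supported on $[-1,1]$ with $0\le\varphi\le\varphi(0)=1$. Let $f^1$ be the density on $S$ proportional to $1+ch^s\varphi((\pi_jw-u)/h)$. For small $c$, both densities lie in $\mathcal F_j(s)$.

Normalizing the $j$th component of $f^1$ changes it by a factor $1+O(h^{s+1})$, so $|f_j^1(u)-f_j^0(u)|\asymp h^s$. The $\chi^2$-divergence is at most $Ch^{2s}\lambda=C/n$ for one observation, and hence at most $e^C$ for the sample. The sum of the two error probabilities of any test is therefore bounded away from zero (Tsybakov, 2009, Theorem 2.2). This gives the lower bound. ∎

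### A.5. Proof of Theorem 5

*The weights.* On $\bigoplus_kL^2(\ell_k)$, let $(H_0\phi)_k(u)$ be the mean of $\phi_+$ over $S\cap\{\pi_k=u\}$. This operator is self-adjoint, and $\langle\phi,H_0\phi\rangle=\int_S\phi_+^2$. For $k\ne l$, the image of Lebesgue measure on $S$ under $(\pi_k,\pi_l)$ has a bounded density, and
$$\int_S\frac{dw}{\ell_k(\pi_kw)\,\ell_l(\pi_lw)}<\infty. \tag{A.11}$$
So $H_0-I$ is Hilbert–Schmidt. By Theorem 1 and the Fredholm alternative, $H_0$ has a bounded inverse on the subspace where the three integrals $\int\phi_k\ell_k$ agree. The triple $\omega$ lies in this subspace, because $\int\omega_k\ell_k=\int_F\check f$ for each $k$. Thus $\phi_+$ exists and is unique, and we may take $\phi=\omega-H_0^{-1}(H_0-I)\omega$.

Let $\omega_k^\circ$ be the first term in (5.1). Then $0\le\omega_k^\circ(u)\le C/(1-u)$, and the other parts of $\omega$ are bounded. The mean of $1/(1-x)$ over the fibre at height $y$ is $\log(1/y)/(1-y)$. Its integral along $x+y=t$ is $-\log(1-t)$. Both functions are square integrable, and the same holds with $x$ and $y$ interchanged. So $\|(H_0-I)\omega\|\le C$, and
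$$\phi_+=\omega_1^\circ(x)+\omega_2^\circ(y)+\psi,\qquad \int_S\psi^2\le C,\qquad \int_S\phi_+^2\le C\log n . \tag{A.12}$$

*The bias.* Write $f/\check f=e^{\delta_+}$, with $\delta_k=\log(f_k/f_k^*)$ for $k=1,2$ and $\delta_3=\log\{\theta f_3/(\check\theta f_3^*)\}$. These functions are uniformly bounded. Let $\beta=\min_ks_k/(2s_k+1)$, which lies in $(1/4,1/2)$. We have $|\log(\theta/\check\theta)|\le C\sum_k\int|f_k^*-f_k|$. Theorem 4, (4.2) and Minkowski's inequality therefore give $\mathbb E|\delta_k(u)|^r\le C(n_0\ell_k(u))^{-r\beta}$ for all $k$ and $r=2,4$. Consequently,
$$\mathbb E\int_F\delta_+^2\le Cn_0^{-2\beta},\qquad \mathbb E\int_S\delta_+^4\le Cn_0^{-4\beta}. \tag{A.13}$$

Given the first $n_0$ observations, the bias of $\hat R$ is $\int_S\phi_+e^{\delta_+}-\int_F\check fe^{\delta_+}$. Expand the exponential. The constant terms cancel. The linear terms leave
$$\sum_{k=1}^3\int(\omega_k\ell_k-m_k)\delta_k=\sum_{k=1}^2\int_{1-\tau_k}^1m_k(u)\Big\{2\int\ell_k\delta_k-\delta_k(u)\Big\}\,du .$$
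By Theorem 4 and (4.2), its expected absolute value is at most
$$C\sum_{k=1}^2\tau_k\,n_0^{-s_k/(2s_k+2)}=o(n^{-1/2}).$$
By the Cauchy–Schwarz inequality, (A.12) and (A.13), the quadratic remainder is $O_p(n_0^{-2\beta}\sqrt{\log n})=o_p(n^{-1/2})$.

*The stochastic part.* Condition again on the first $n_0$ observations. The function $\psi$ in (A.12) contributes $O_p(n^{-1/2})$ to the centered average. The remaining summands $(\omega_1^\circ+\omega_2^\circ)/\check f$ have bounded means, and they are bounded by $C/\min_k\tau_k=o(\sqrt n)$.

In their second moment, the cross term is bounded by (A.11). The first square term equals
$$\int_0^{1-\tau_1}\left[\frac{m_1(x)^2}{1-x}\int_0^{1-x}\frac{f(x,y)}{\check f(x,y)^2}\,dy\right]\frac{dx}{1-x}.$$
Replace $\check f$ by $f$ in the bracket, including in $m_1$. By Theorem 4, the expected absolute change in the bracket is $o(1)$ uniformly in $x$. The new bracket is bounded and tends to $\Gamma_1^2/f(1,0)$ as $x\to1$, uniformly over $\mathcal F$. Also $\log(1/\tau_1)\sim\log n/(2s_1+2)$. The other square term is handled in the same way.

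The conditional variance of a summand is thus $\{V(f)+o_p(1)\}\log n$. Since $V$ is bounded away from zero on $\mathcal F$, Lindeberg's theorem proves (i).

*The lower bound.* Write $V=V(f)$. Put $\alpha_1=\Gamma_1/f(1,0)$, $\alpha_2=\Gamma_2/f(0,1)$, $h_k=n^{-1/(2s_k+2)}$ and $\varepsilon=(n\log n)^{-1/2}$. For $a\in\mathbb R$ define
$$\chi(x,y)=\frac{\alpha_1}{1-x+h_1}+\frac{\alpha_2}{1-y+h_2},\qquad g_a=\frac{fe^{a\varepsilon\chi}}{\int_Sfe^{a\varepsilon\chi}} .$$
The $k$th summand of $\varepsilon\chi$ has $s_k$-Hölder norm at most $C\varepsilon h_k^{-1-s_k}=C/\sqrt{\log n}$. So $g_a\in\mathcal B$ for each fixed $a$ and all large $n$.

By continuity of $f$, direct integration gives
$$P\chi=O(1),\qquad P\chi^2\sim V\log n,\qquad \int_Ff\chi\sim V\log n .$$
Since $\varepsilon\|\chi\|_\infty\to0$, the log-likelihood ratio of $g_a$ against $f$ for the whole sample is
$$a\,\Xi_n-\tfrac12a^2V+o(1),\qquad \Xi_n=n\varepsilon(P_n-P)\chi\xrightarrow{d}N(0,V).$$
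Using also $\chi\ge0$, we obtain $\sqrt{n/\log n}\,\{R(g_a)-R(f)\}\to aV$.

We apply the local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5). For a locally asymptotically normal family with information $I$, in which the rescaled parameter converges to $a\dot R$, it bounds the asymptotic maximal risk below by the expected loss of $N(0,\dot R^2/I)$, for every subconvex loss. Here $I=\dot R=V$. The loss $1(|\cdot|>z\sqrt V)$ gives (ii). ∎

## References

Breiman, L. and Friedman, J. H. (1985). Estimating optimal transformations for multiple regression and correlation. *J. Amer. Statist. Assoc.* **80**, 580–598.

Carstensen, B. (2007). Age–period–cohort models for the Lexis diagram. *Stat. Med.* **26**, 3018–3045.

Csiszár, I. (1975). I-divergence geometry of probability distributions and minimization problems. *Ann. Probab.* **3**, 146–158.

Gregory, K., Mammen, E. and Wahl, M. (2021). Statistical inference in sparse high-dimensional additive models. *Ann. Statist.* **49**, 1514–1536.

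He, S. and Yang, G. L. (1998). Estimation of the truncation probability in the random truncation model. *Ann. Statist.* **26**, 1011–1027.

Hiabu, M., Mammen, E., Martínez-Miranda, M. D. and Nielsen, J. P. (2016). In-sample forecasting with local linear survival densities. *Biometrika* **103**, 843–859.

Hiabu, M., Mammen, E., Martínez-Miranda, M. D. and Nielsen, J. P. (2021). Smooth backfitting of proportional hazards with multiplicative components. *J. Amer. Statist. Assoc.* **116**, 1983–1993.

Holzmann, H. and Meister, A. (2026). Local polynomial density ratio estimation. arXiv:2609.38412.

Horowitz, J., Klemelä, J. and Mammen, E. (2006). Optimal estimation in additive regression models. *Bernoulli* **12**, 271–298.

Horowitz, J. L. and Mammen, E. (2004). Nonparametric estimation of an additive model with a link function. *Ann. Statist.* **32**, 2412–2443.

Khan, S. and Tamer, E. (2010). Irregular identification, support conditions, and inverse weight estimation. *Econometrica* **78**, 2021–2042.

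Lee, Y. K., Mammen, E., Nielsen, J. P. and Park, B. U. (2015). Asymptotics for in-sample density forecasting. *Ann. Statist.* **43**, 620–651.

Lee, Y. K., Mammen, E., Nielsen, J. P. and Park, B. U. (2017). Operational time and in-sample density forecasting. *Ann. Statist.* **45**, 1312–1341.

Lee, Y. K., Mammen, E., Nielsen, J. P. and Park, B. U. (2018). In-sample forecasting: A brief review and new algorithms. *ALEA* **15**, 875–895.

Mammen, E., Linton, O. and Nielsen, J. P. (1999). The existence and asymptotic properties of a backfitting projection algorithm under weak conditions. *Ann. Statist.* **27**, 1443–1490.

Mammen, E., Martínez-Miranda, M. D. and Nielsen, J. P. (2015). In-sample forecasting applied to reserving and mesothelioma mortality. *Insurance Math. Econom.* **61**, 76–86.

Mammen, E., Martínez-Miranda, M. D., Nielsen, J. P. and Vogt, M. (2021). Calendar effect and in-sample forecasting. *Insurance Math. Econom.* **96**, 31–52.

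Nielsen, J. P. and Tanggaard, C. (2001). Boundary and bias correction in kernel hazard estimation. *Scand. J. Statist.* **28**, 675–698.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer, New York.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.

Wahl, M. (2014). A theory of nonparametric regression in the presence of complex nuisance components. arXiv:1403.1088.

Woodroofe, M. (1985). Estimating a distribution function with truncated data. *Ann. Statist.* **13**, 163–177.
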